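# Differential ghosts are complete for semialgebraic invariants on closed domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer and Tan showed that differential invariants, cuts and ghosts prove all algebraic invariants of polynomial differential equations. For semialgebraic invariants they added four axioms, and they left open how far ghosts go without them. We show that none of the four is needed when the evolution domain is absent or closed: every semialgebraic invariant is provable in the base calculus, with scalar ghosts. For arbitrary domains we determine exactly which invariants the base calculus proves, and we show that one compactness axiom proves the rest. We also derive the Platzer–Tan equivalence between invariance and real arithmetic without real induction and without the uniqueness axiom.

## 1. Introduction

Let $x'=f$ be a polynomial ODE, and let $P,Q$ be formulas of real arithmetic. A *run* of $x'=f\,\&\,Q$ is a solution $\varphi:[0,T]\to\mathbb R^n$, $T\ge0$, that satisfies $Q$ at all times. We call $P$ an *invariant* if every run that starts in $P$ ends in $P$. In differential dynamic logic (dL) this is the validity of

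$$P\to[x'=f\,\&\,Q]\,P.\tag{Inv}$$

Let $\mathsf{Base}$ be the base calculus of [1, Appendices A.1–A.2], recalled in Section 2. It consists of real arithmetic, first-order modal logic including the Barcan axiom, and the axioms for differential weakening, invariants, cuts and ghosts.

### Known results

Liu, Zhan and Zhao [3] proved that invariance is decidable; see also [4]. Platzer [6] showed that ghosts add deductive power to differential invariants and cuts. Platzer and Tan [1] proved the following.

1. $\mathsf{Base}$ proves Darboux inequalities and algebraic invariants. The completeness theorem for algebraic invariants assumes that $Q$ is open.
2. $\mathsf{Base}$ proves all semialgebraic invariants after adding four axioms: continuous existence (Cont), uniqueness (Uniq), differential adjoints (Dadj) and real induction (RI). The extended calculus derives an equivalence, SAI, between invariance and a formula of real arithmetic.

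About ghosts they conclude: "We leave open the question of whether their deductive power extends to larger classes of invariants" [1, §8].

The journal version [2] extends both results to Noetherian functions and obtains the first with scalar ghosts. It still uses the extended axiomatization for the second. Later completeness theorems for initial value problems [8, 9] build on that result. Panja and Platzer [7] derive comparison principles using nonlinear ghosts. A recent preprint [10] gives another complete axiomatization, based on local egress. We have seen only an excerpt of it, which makes no claim about $\mathsf{Base}$. To our knowledge the question of [1] has remained open.

### New results

**Theorem 1.** *Let $Q$ define a closed set, for example $Q\equiv\mathit{true}$, and let $P$ be any formula of real arithmetic. If (Inv) is valid, then it is provable in $\mathsf{Base}$, using only scalar ghosts.*

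There is no topological or boundedness assumption on $P$, and solutions may blow up.

For general domains, call a solution $\varphi:[0,T]\to\mathbb R^n$ a *lax run* if it satisfies $Q$ at time $0$, at time $T$, and at all but finitely many other times. For a formula $F$, let $F^+$ and $F^-$ be the real arithmetic formulas saying that $F$ holds immediately after, and immediately before, the current point along the solution (Section 3). Put

$$A\equiv P\wedge Q,\qquad B\equiv\neg P\wedge Q,\qquad \mathrm{Exit}\equiv(A\vee A^-)\wedge(B\vee B^+).$$

**Theorem 2.** *For arbitrary $P$ and $Q$ the following are equivalent.*

1. *(Inv) is provable in $\mathsf{Base}$ with scalar ghosts.*
2. *(Inv) is provable in $\mathsf{Base}$ with vectorial ghosts.*
3. *Every lax run that starts in $P$ ends in $P$.*
4. *$\mathrm{Exit}$ is unsatisfiable.*

So provability of invariants in $\mathsf{Base}$ is decidable. Closedness cannot simply be dropped from Theorem 1: the valid formula $x<0\to[x'=1\,\&\,x\ne0]\,x<0$ violates condition 3.

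One axiom schema closes this gap. For terms $v_j$ and a fresh variable $\varepsilon$, it is

$$\forall\varepsilon{>}0\;\Big[x'=f\,\&\,Q\wedge\bigvee_j v_j\ge\varepsilon\Big]\phi\;\to\;\Big[x'=f\,\&\,Q\wedge\bigvee_j v_j>0\Big]\phi.\tag{Cmp}$$

It is sound because $\max_j v_j$ attains its minimum along a run.

**Theorem 3.** *For arbitrary $P$ and $Q$, if (Inv) is valid then it is provable in $\mathsf{Base}+\mathrm{Cmp}$.*

The formula $Q\wedge\mathrm{Exit}$ is equivalent to $(A\wedge B^+)\vee(A^-\wedge B)$. Hence the main theorem of [1] (§6.2 and Appendix B.4) says that the four added axioms derive

$$\forall x\,(P\to[x'=f\,\&\,Q]P)\;\leftrightarrow\;\forall x\,\neg(Q\wedge\mathrm{Exit}).\tag{SAI}$$

**Theorem 4.** *For closed $Q$, (SAI) is derivable in $\mathsf{Base}+\mathrm{Cont}+\mathrm{Dadj}$. For arbitrary $Q$ it is derivable after also adding Cmp. Cont and Dadj are used only from left to right, that is, for disproofs.*

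### Method

We name the initial state $a$, a putative bad final state $b$, and a bound $M$ on an increasing ghost. One ghost construction lets us ignore everything after that bound is reached (Section 4). This makes the problem compact. Further ghosts simulate differential induction for $C^1$ piecewise polynomial functions (Section 5). Finally, we construct such a function that is nondecreasing along the flow and separates $a$ from $b$ (Section 6). Its syntactic form ranges over a finite list independent of $a,b,M$, so one finite proof covers all their values.

## 2. The base calculus

Terms are polynomials with rational coefficients. Variables without a differential equation are *parameters* and stay constant. Closedness of $Q$ means closedness in $x$ for each value of the parameters. We write $\dot p$ for the Lie derivative along the current ODE and $p^{(i)}$ for its iterates. The symbol $\succcurlyeq$ stands for $\ge$ or $>$.

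Below, $\alpha$ is a system of differential equations and $D,D'$ are domains. Besides first-order logic, we use the following parts of $\mathsf{Base}$ [1, 5].

- **Arith:** every valid first-order formula of real arithmetic.
- The modal distribution axiom and the necessitation rule.
- **V:** $\phi\to[\alpha\,\&\,D]\phi$, if $\alpha$ changes no free variable of $\phi$.
- **Barcan:** $\forall c\,[\alpha\,\&\,D]\phi\leftrightarrow[\alpha\,\&\,D]\forall c\,\phi$, if $c$ does not occur in $\alpha$ or $D$.
- **DW:** $[\alpha\,\&\,D]D$.
- **DMP**, the general form of differential cut: $[\alpha\,\&\,D](D\to D')\to\big([\alpha\,\&\,D']\phi\to[\alpha\,\&\,D]\phi\big)$.
- **DI:** $(D\to[\alpha\,\&\,D]\,\dot p\ge0)\to\big([\alpha\,\&\,D]\,p\succcurlyeq0\leftrightarrow(D\to p\succcurlyeq0)\big)$, and its equational version.
- **DG:** $[\alpha\,\&\,D]\phi\leftrightarrow\exists z\,[\alpha,z'=g_1z+g_0\,\&\,D]\phi$, if $z$ does not occur in $\alpha,D,\phi,g_0,g_1$.

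The axiom DE and the axioms for differentials convert differentials to Lie derivatives. As in [1], we leave that conversion implicit. All ghosts $z$ in our derivations are scalar.

Our goals have the form $\Gamma\to[\alpha\,\&\,D]\phi$, where $\Gamma$ lists assumptions on the initial state. An assumption is *constant* if its free variables are parameters. Let $\Theta$ be the conjunction of the constant assumptions. We say that $\psi$ *holds on the domain* if $\Theta\wedge D\to\psi$ is valid. Then $[\alpha\,\&\,D]\psi$ follows from Arith, V, DW and modal logic.

We use five derived proof steps.

**Cut.** After proving $[\alpha\,\&\,D]C$, replace $D$ by $D\wedge C$.

**Ghost.** Add an equation $z'=g_1z+g_0$, together with an initial condition $\psi$ such that $\Gamma\to\exists z\,\psi$ is valid.

**Darboux** [1, §3.2]. If $p\succcurlyeq0$ initially and $\dot p\ge gp$ holds on the domain, conclude $[\alpha\,\&\,D]\,p\succcurlyeq0$. To derive this, add $v'=-gv$ and $w'=gw/2$ with $v=w=1$, cut $vw^2=1$, and apply DI to $pv$.

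**Naming.** To prove the postcondition $\forall c\,\phi$, prove $\phi$ with $c$ a fresh parameter. This is the Barcan axiom.

**Choice.** Suppose $\Gamma\to\exists c\,(\psi_1\vee\dots\vee\psi_k)$ is a valid first-order formula, where $c$ is a tuple of fresh parameters. Then it suffices to prove the goal under each of the assumptions $\Gamma\wedge\psi_i$.

Because Arith contains all valid first-order formulas, the premise of Choice may be justified by any mathematical argument. We use Choice to pick real constants by compactness. The terms involved must come from a fixed finite list, and only the values of the constants may depend on the parameters.

## 3. Signs along solutions, and the limits of the base calculus

By quantifier elimination, assume that $P$ and $Q$ are Boolean combinations of sign conditions on terms $p_1,\dots,p_m$. Since polynomial rings are Noetherian, there are $N\ge1$ and terms $g_{ji}$ with

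$$p_j^{(N)}=\sum_{i<N}g_{ji}\,p_j^{(i)}\qquad(1\le j\le m).\tag{1}$$

A common $N$ exists because such an identity can be differentiated. Put

$$\rho_j=\sum_{i<N}\big(p_j^{(i)}\big)^2,\qquad G=3+\sum_if_i^2+\sum_{j,i}g_{ji}^2 .$$

The inequality $2|uv|\le u^2+v^2$, and Cauchy–Schwarz applied to (1), give

$$|\dot\rho_j|\le G\rho_j,\qquad |f_i|\le G,\qquad G\ge1.\tag{2}$$

This use of a sum of squares follows [2]. By Grönwall's lemma, if $\rho_j$ vanishes at one point of a solution then it vanishes along the whole solution.

For a point $z$, let $J(z)=\{j:\rho_j(z)>0\}$. For $j\in J(z)$, let $k_j<N$ be least with $p_j^{(k_j)}(z)\ne0$, and let $s_j\in\{\pm1\}$ be the sign of that number. The *type* of $z$ consists of $J(z)$ and the pairs $(k_j,s_j)$. There are finitely many types. Each is defined by a quantifier-free formula, and each determines the signs of all $p_j(z)$.

The *future sign vector* of $z$ has entries $s_j$ for $j\in J(z)$. The *past sign vector* has entries $(-1)^{k_j}s_j$. Both have entry $0$ for $j\notin J(z)$. By Taylor's theorem, they are the sign vectors of $(p_1,\dots,p_m)$ along the solution through $z$ at all small positive times and all small negative times, respectively.

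For a Boolean combination $F$ of sign conditions on the $p_j$, let $F^+$ and $F^-$ say that the future and the past sign vector, respectively, satisfy $F$. These are the progress formulas of [1, 3]. The type of a point determines whether it satisfies $Q$, $A^-$ and $B^+$.

**Lemma 5.** *Suppose $\mathrm{Exit}$ holds at $z$. Then some lax run leads from $A$ to $B$, and $z$ lies in the closure of $Q$. If $z$ satisfies $Q$, then some run leads from $A$ to $B$.*

*Proof.* Let $\varphi$ be the solution with $\varphi(0)=z$ on a small interval $[-\epsilon,\epsilon]$. Put $t_0=0$ if $A(z)$, and $t_0=-\epsilon$ otherwise. Put $t_1=0$ if $B(z)$, and $t_1=\epsilon$ otherwise. Since $A$ and $B$ are disjoint, $t_0<t_1$. The restriction of $\varphi$ to $[t_0,t_1]$ starts in $A$, ends in $B$, and satisfies $Q$ at every nonzero time. All three claims follow. ∎

**Lemma 6.** *$\mathsf{Base}$, with vectorial ghosts allowed, remains sound when ODE modalities are interpreted by lax runs.*

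*Proof.* The first-order and modal principles, and the axioms for discrete programs, do not depend on which solutions count as runs. V and Barcan hold because a lax run changes only the variables of its ODE and does not depend on variables absent from the ODE and its domain. DW holds because the domain is required at the final time. DE concerns only the final state of a solution, and the axioms for differentials contain no modalities.

For DMP and DI, note that a lax run in $D$, truncated at any time at which $D$ holds, is again a lax run.

Under the premise of DMP, a lax run in $D$ therefore satisfies $D'$ whenever it satisfies $D$. So it is a lax run in $D'$, and DMP holds.

For DI, if $D$ fails initially then there are no lax runs, and both sides of the equivalence are true. Otherwise the run of duration zero gives one direction. For the other, the premise gives $\dot p\ge0$ at all but finitely many times of any lax run, so $p$ is nondecreasing along it. The equational version is the same.

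For DG, a linear ghost system has a solution on the whole time interval from every initial value, and the domain does not mention the ghosts. So lax runs lift to the extended system and project back. ∎

These two lemmas prove $2\Rightarrow3\Rightarrow4$ in Theorem 2. The implication $1\Rightarrow2$ is trivial. Sections 4–7 prove $4\Rightarrow1$.

## 4. A Darboux rule with a horizon

The next rule needs the Darboux inequality only until a nondecreasing quantity $r$ reaches $0$. The condition $r<0$ cannot be cut into the domain, since it need not stay true. Instead we use a ghost that is harmless before that moment and dominates afterwards.

**Lemma 7.** *Suppose that $\dot r\ge0$ and $(r<0\to\dot p\ge gp)$ hold on the domain, and that $p>0$ initially. Then $\mathsf{Base}$ proves $[\alpha\,\&\,D]\,(r<0\to p>0)$.*

*Proof.* Add a ghost $v'=-gv$ with $v=1$, and cut $v>0$ by Darboux. Replacing $p$ by $pv$, we may assume $g=0$.

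The postcondition follows from $\forall\tau\,(\tau>0\wedge r+\tau\le0\to p>0)$. By Naming, let $\tau$ be a parameter. The case $\tau\le0$ is trivial, so assume $\tau>0$ and put $s=r+\tau$. Then $\dot s\ge0$ and $(s<\tau\to\dot p\ge0)$ hold on the domain. We must prove the postcondition $s\le0\to p>0$.

If $s>0$ initially, DI proves that $s>0$ persists, and we are done. So assume $s\le0$ initially. Choose constants $\delta,\Lambda>0$ such that $p-\delta s^2/2>0$ initially and $\Lambda\delta\tau^3=1$. Put $\omega=\Lambda(1+\dot p^{\,2})$ and add the ghost

$$z'=\omega s\,z+\delta\dot s,\qquad z=0\text{ initially}.$$

On the domain,

$$\dot z\ge\omega s\,z,\qquad (z-\delta s)^{\textstyle\cdot}=\omega s(z-\delta s)+\omega\delta s^2\ge\omega s(z-\delta s).$$

By Darboux we cut $z\ge0$ and $z\ge\delta s$.

Let $F=p+zs-\delta s^2/2$. Then

$$\dot F=\dot p+z(\dot s+\omega s^2).$$

If $s<\tau$, both summands are nonnegative. If $s\ge\tau$, then

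$$z\omega s^2\ge\delta\tau^3\omega=1+\dot p^{\,2}\ge-\dot p .$$

So $\dot F\ge0$ holds on the whole domain. Since $F>0$ initially, DI proves that $F>0$ persists. When $s\le0$, this gives $p=F-zs+\delta s^2/2>0$. ∎

## 5. Differential induction for splines

A *spline* is an expression

$$h=F(x,\;r_1|r_1|,\dots,r_k|r_k|),$$

where $F$ and the $r_\nu$ are terms, possibly with parameters. Splines denote $C^1$ functions and are closed under sums and products. They are not terms of dL, but statements about $h$ and $\dot h$ are expressible in real arithmetic.

We approximate splines by ghosts. Approximating non-analytic functions by auxiliary polynomial ODEs is familiar from analog computation [12]. Here each auxiliary equation must be linear in its own variable, and the error bounds must be proved inside $\mathsf{Base}$.

**Lemma 8.** *Let $\alpha$ be the system $x'=f,\ y'=Gy$. Let $h$ be a spline, $K(x)$ a first-order formula, and $a,b,M$ parameters. Suppose that, for all parameter values satisfying the constant formula $\Theta$:*

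- *$M>1$, and $K$ defines a compact set;*
- *$D$ implies $y\ge1$, and $D\wedge y<M$ implies $K$;*
- *$h(a)=1$, $h(b)=0$, and $\dot h\ge0$ on $K$.*

*Then $\mathsf{Base}$ proves $\Theta\wedge x=a\wedge y=1\to[\alpha\,\&\,D]\,(y<M\to x\ne b)$.*

*Proof.* Note that $\dot y\ge1$ holds on the domain. We first select constants by Choice. All conditions imposed on them are first-order.

**Constants.** Put $\epsilon=1/(4M)$. For $\delta>0$ define

$$q_\nu=r_\nu^2+\delta,\qquad H(x,w)=F(x,r_1w_1,\dots,r_kw_k),\qquad h_\delta=H(x,\sqrt{q_1},\dots,\sqrt{q_k}).$$

The functions $t\sqrt{t^2+\delta}$ and $t|t|$ differ by at most $\delta/2$, and their derivatives differ by at most $\sqrt\delta$. So $h_\delta\to h$ and $\dot h_\delta\to\dot h$ uniformly on compact sets as $\delta\to0$. Fix $\delta>0$ with

$$h_\delta(a)>\tfrac12,\qquad h_\delta(b)<\tfrac14,\qquad \dot h_\delta>-\epsilon\ \text{ on }K .$$

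With further variables $u_\nu$, define the terms

$$e_\nu=\dot q_\nu-2q_\nu u_\nu,\qquad W=\sum_if_i\,\partial_{x_i}H+\sum_\nu u_\nu w_\nu\,\partial_{w_\nu}H .$$

For $\eta\ge0$, let $S_\eta$ be the set of $(x,u,w)$ such that $x\in K$ and, for all $\nu$,

$$w_\nu\ge0,\qquad|w_\nu^2-q_\nu|\le\eta q_\nu,\qquad|e_\nu|\le\eta .$$

These sets are compact, since $q_\nu\ge\delta$, and they decrease to $S_0$ as $\eta\downarrow0$. On $S_0$ we have $H=h_\delta$ and $W=\dot h_\delta$. So we can fix $\eta\in(0,1]$ such that

$$W>-\epsilon\quad\text{and}\quad\big(x\ne b\ \vee\ H<\tfrac14\big)\qquad\text{on }S_\eta.\tag{3}$$

Let $C>0$ bound all $|\ddot q_\nu-\dot q_\nu^2/q_\nu|$ and $|\dot q_\nu/q_\nu|$ on $K$. Finally put

$$\xi=\eta/M,\qquad\theta=\min(\eta,\ \xi\delta/2),\qquad\lambda=C^2/\theta^2,\qquad\Lambda=\frac{\lambda+2C+1}{4\delta}.$$

**Ghosts.** For each $\nu$ add, in this order,

$$u_\nu'=\Lambda(\dot q_\nu-2q_\nu u_\nu),\qquad w_\nu'=u_\nu w_\nu ,$$

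with initial values such that $e_\nu=0$ and $w_\nu=\sqrt{q_\nu}$. Each equation is linear in its own variable. Along the extended system, $\dot H=W$. Cut $w_\nu>0$ by Darboux.

We now drop the index $\nu$. Every use of Lemma 7 below has $r=y-M$.

**Bounding $e$.** Substituting $2u=(\dot q-e)/q$ gives

$$\dot e=\ddot q-2\dot qu-2\Lambda qe=\Big(\ddot q-\frac{\dot q^2}q\Big)+\Big(\frac{\dot q}q-2\Lambda q\Big)e .$$

Hence, for $x\in K$,

$$(e^2)^{\textstyle\cdot}\le C^2+e^2+(2C-4\Lambda\delta)e^2=\lambda(\theta^2-e^2).$$

Lemma 7 applies to $\theta^2-e^2$ with cofactor $-\lambda$. We cut $y<M\to e^2<\theta^2$.

**Bounding $w^2-q$.** Let $p_\pm=\xi yq\pm(w^2-q)$. Initially $p_\pm=\xi q>0$. Using $\dot q=2qu+e$,

$$\dot p_\pm=2u\,p_\pm+\xi\dot yq+(\xi y\mp1)e .$$

On the domain, when $y<M$, we have $\xi\dot yq\ge\xi\delta\ge2\theta$ and $|(\xi y\mp1)e|\le2\theta$. So $\dot p_\pm\ge2u\,p_\pm$ there. By Lemma 7 we cut $y<M\to p_\pm>0$ for both signs. Since $\xi y<\eta$ when $y<M$, the domain now implies

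$$y<M\to(x,u,w)\in S_\eta .$$

**Conclusion.** The term $p=H+\epsilon y-\frac12$ is positive initially. By (3), $\dot p=W+\epsilon\dot y\ge0$ on the domain when $y<M$. Lemma 7 gives the postcondition $y<M\to p>0$. If $y<M$ and $p>0$, then $H>\frac14$, and (3) yields $x\ne b$. ∎

## 6. Monotone separating splines

This section is ordinary real analysis, with the values of all parameters fixed. Splines may contain real constants. The *form* of a spline is the expression obtained by regarding these constants as parameters. Division by a positive constant is read as multiplication by another constant.

We use the $C^1$ step function

$$\sigma(t)=\tfrac12+t|t|-2(t-\tfrac12)|t-\tfrac12|+(t-1)|t-1| .$$

It equals $0$, $2t^2$, $1-2(1-t)^2$ and $1$ on the intervals $(-\infty,0]$, $[0,\frac12]$, $[\frac12,1]$ and $[1,\infty)$, respectively. So it is nondecreasing. If $t$ is a term, then $\sigma(t)$ is a spline.

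The first lemma constructs a bump function around a set $Z$. Along the flow, the bump decreases only at points that already have the signs seen just after $Z$. It uses a chain of inequalities on successive Lie derivatives, as do higher-order barrier functions [11].

**Lemma 9.** *Let $Z\subseteq K\subseteq\mathbb R^n$ be compact. Let $\ell$ and $d_j$ $(j\in J)$ be finitely many terms, and let $k_j\ge0$ be integers, not all zero. Suppose that on $Z$,*

$$\ell>0,\qquad d_j^{(i)}=0\ \ (i<k_j),\qquad d_j^{(k_j)}>0 .$$

*Then there are a spline $c:\mathbb R^n\to[0,1]$ and a number $\gamma>0$ such that:*

- *(a) $c=1$ on a neighbourhood of $Z$;*
- *(b) $c=0$ wherever $\ell\le0$;*
- *(c) at every point of $K$ with $\dot c<0$, we have $d_j>\gamma$ for all $j$.*

*The form of $c$ depends only on the $k_j$ and on the forms of $f$, $\ell$ and the $d_j$.*

*Proof.* Take the first $j$ with $k_j\ge1$ and put $q=d_j^{(k_j-1)}$. On $Z$ we have $q=0$ and $\dot q>0$. Hence, on $Z$, $(q^k)^{(i)}=0$ for $i<k$. For sufficiently small $\beta>0$, the terms $g_j=d_j-\beta q^{k_j}$ (with $q^0=1$) therefore satisfy

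$$g_j^{(i)}=0\ \ (i<k_j),\qquad g_j^{(k_j)}>0\qquad\text{on }Z .$$

Let $\mathcal L$ consist of $\ell$, $\dot q$ and all $g_j^{(k_j)}$. These terms are positive on $Z$. Choose, in order:

- $\kappa\in(0,1]$ with $l>3\kappa$ on $Z$ for all $l\in\mathcal L$;
- $L$ with $L\kappa\ge3$, and with $L\kappa\ge|\dot l|$ on $K$ for all $l\in\mathcal L$;
- $\eta=\kappa/(2L)$;
- $\gamma>0$ with $4\gamma\le\beta\eta^{k_j}$ for all $j$.

Let $c$ be the product of $\sigma(t)$ over the following terms $t$:

$$t_*=2-\frac q\eta,\qquad t_l=\frac{l+Lq-2\kappa}{\kappa}\ \ (l\in\mathcal L),\qquad t_{ji}=\frac{g_j^{(i)}}\gamma+Lq+2\ \ (j\in J,\ i<k_j).$$

All of them exceed $1$ on $Z$, which proves (a).

Where one of them is $\le0$, we have $c=\dot c=0$. So consider a point where all are positive. From $t_*>0$ we get $Lq<\kappa\le1$. Then $t_l>0$ gives $l>\kappa$ for every $l\in\mathcal L$. Taking $l=\ell$ proves (b). Taking $l=\dot q$ gives $L\dot q>L\kappa$. Moreover,

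$$g_j^{(i)}>-3\gamma\qquad(0\le i\le k_j).\tag{4}$$

For $i<k_j$ this follows from $t_{ji}>0$. For $i=k_j$ it follows from $g_j^{(k_j)}\in\mathcal L$.

If the point lies in $K$, then

$$\kappa\,\dot t_l=\dot l+L\dot q>0,\qquad \dot t_{ji}=g_j^{(i+1)}/\gamma+L\dot q>-3+3=0 .$$

So every factor of $c$ other than $\sigma(t_*)$ has nonnegative Lie derivative. If $\dot c<0$, then $\sigma'(t_*)\ne0$, so $t_*<1$ and $q>\eta$. By (4),

$$d_j=g_j+\beta q^{k_j}>-3\gamma+4\gamma=\gamma .$$

This proves (c). ∎

**Proposition 10.** *Suppose $\mathrm{Exit}$ is false everywhere. Let $J\subseteq\{1,\dots,m\}$, and let $K$ be a compact set with $J(z)=J$ for all $z\in K$. Put*

$$\pi=\prod_{j\in J}p_j,\qquad K_0=\{z\in K: Q(z)\ \text{or}\ \pi(z)=0\}.$$

*Then $K_0$ is compact. For all $a\in K\cap A$ and $b\in K\cap B$ there is a spline $h$ with*

$$h(a)=1,\qquad h(b)=0,\qquad\dot h\ge0\ \text{ on }K_0 .$$

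*The form of $h$ belongs to a finite list that depends only on $f,P,Q$.*

*Proof.* Let $E=\{z\in K:\pi(z)=0\}$. The $p_j$ with $j\notin J$ vanish on $K$, so the sign vector is locally constant on $K\setminus E$. Thus $K\setminus K_0$ is open in $K$, and $K_0$ is compact.

**Step 1: ordering the strata.** The *weight* of a type is $\sum_{j\in J}k_j$. A point of $K$ lies in $E$ exactly when its weight is positive. A *stratum* is a nonempty set consisting of all points of $E$ of one type.

If points of type $(k_j,s_j)_{j\in J}$ converge to $z\in K$, then $k_j(z)\ge k_j$ for all $j$. If equality holds for all $j$, the signs agree as well. So a limit point of a stratum lies in that stratum or in one of larger weight.

Form a list $\Sigma_1,\dots,\Sigma_R$ as follows: first $\{a\}$, if $a\in E$; then $\{b\}$, if $b\in E$; then all strata, in order of nonincreasing weight. The list covers $E$, and

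$$\overline{\Sigma_i}\subseteq\Sigma_1\cup\dots\cup\Sigma_i.\tag{5}$$

Give each entry a label $\chi_i\in\{0,1\}$ such that

$$\chi_i=1\ \Rightarrow\ \neg B^+\text{ on }\Sigma_i,\qquad\chi_i=0\ \Rightarrow\ \neg A^-\text{ on }\Sigma_i.\tag{6}$$

Give the initial entry $\{a\}$ the label $1$ and the initial entry $\{b\}$ the label $0$. All of this is possible because $A^-\wedge B^+$, $A\wedge B^+$ and $A^-\wedge B$ are false everywhere.

**Step 2: covering the strata.** We construct splines $c_i$, numbers $\mu_0\ge\dots\ge\mu_R>0$, and compact sets $K_0\supseteq\dots\supseteq K_R$ such that $K_i$ is disjoint from $\Sigma_1,\dots,\Sigma_i$. Write

$$T_i=\{z\in K_0:|\pi(z)|\ge\mu_i\}.$$

Then $T_0\subseteq\dots\subseteq T_R\subseteq Q$. Choose $\mu_0>0$ so that each of $a,b$ lies in $E\cup T_0$.

At stage $i$, the set $Z_i=\Sigma_i\cap K_{i-1}$ is compact by (5). Let $(k_j,s_j)_{j\in J}$ be the type of $\Sigma_i$. Put $\ell=\mu_{i-1}^2-\pi^2$. For the initial entry $\{a\}$, multiply this $\ell$ by $|x-b|^2$. In either case $\ell>0$ on $Z_i$. Apply Lemma 9 to $Z_i\subseteq K_0$ with

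- the vector field $f$ and $d_j=s_jp_j$, if $\chi_i=1$;
- the vector field $-f$ and $d_j=(-1)^{k_j}s_jp_j$, if $\chi_i=0$.

This gives $c_i$ and $\gamma_i$. Put

$$\mu_i=\min\big(\mu_{i-1},\gamma_i^{|J|}\big),\qquad K_i=K_{i-1}\setminus\operatorname{int}\{c_i=1\}.$$

By Lemma 9(a), $K_i$ is disjoint from $\Sigma_i$. With dots again denoting derivatives along $f$, we have

$$c_i=0\ \text{ on }T_{i-1},\tag{7}$$

$$z\in K_0\ \text{ and }\ (2\chi_i-1)\,\dot c_i(z)<0\quad\Longrightarrow\quad z\in T_i\ \text{ and }\ \mathbf 1_A(z)=\chi_i.\tag{8}$$

Statement (7) is Lemma 9(b). For (8), Lemma 9(c) gives $d_j(z)>\gamma_i$ for all $j\in J$, so $z\in T_i\subseteq Q$. If $\chi_i=1$, the sign vector at $z$ is the future sign vector of $\Sigma_i$. By (6), $z\notin B$, and hence $z\in A$. If $\chi_i=0$, the sign vector at $z$ is the past sign vector of $\Sigma_i$, and (6) gives $z\notin A$.

**Step 3: gluing.** By downward induction on $i$ we define splines $h_i$ satisfying

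$$0\le h_i\le1,\qquad h_i=\mathbf 1_A\ \text{ on }T_i,\qquad\dot h_i\ge0\ \text{ on }K_i.\tag{9}$$

The set $K_R\cup T_R$ is compact and disjoint from $E$. Choose $\gamma>0$ such that $|p_j|>\gamma$ on it for all $j\in J$. Let

$$h_R=\sum_s\ \prod_{j\in J}\sigma(s_jp_j/\gamma),$$

where $s$ ranges over the sign vectors with support exactly $J$ that satisfy $A$. At any point at most one summand is nonzero, so $0\le h_R\le1$. On $K_R\cup T_R$ we have $h_R=\mathbf 1_A$ and $\dot h_R=0$. So (9) holds for $i=R$.

Given $h_i$, put

$$h_{i-1}=\chi_ic_i+(1-c_i)h_i .$$

Its values lie in $[0,1]$. By (7) it equals $h_i=\mathbf 1_A$ on $T_{i-1}$. Its derivative is

$$\dot h_{i-1}=(\chi_i-h_i)\,\dot c_i+(1-c_i)\,\dot h_i .$$

Consider a point of $K_{i-1}$. The second summand is nonnegative, because either $c_i=1$ or the point lies in $K_i$. The factor $\chi_i-h_i$ is zero or has the sign of $2\chi_i-1$. So the first summand is nonnegative if $(2\chi_i-1)\dot c_i\ge0$. Otherwise (8) and (9) give $h_i=\chi_i$, and the first summand vanishes. This proves (9) for $i-1$.

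**Step 4: the endpoints and the form.** Let $h=h_0$. If $a\notin E$, then $a\in T_0$ and $h(a)=1$. If $a\in E$, then $c_1(a)=\chi_1=1$, so again $h(a)=1$.

If $b\notin E$, then $b\in T_0$ and $h(b)=0$. If $b\in E$ and $a\notin E$, then $c_1(b)=1$ and $\chi_1=0$, so $h(b)=0$. If both points lie in $E$, the factor $|x-b|^2$ gives $c_1(b)=0$. Then $b\in K_1$, so $c_2(b)=1$ and $h(b)=h_1(b)=\chi_2=0$.

The form of $h$ is determined by $J$, the types of $a$ and $b$, the list of types of the strata, and the labels. There are finitely many possibilities for these data. ∎

## 7. Proof of Theorems 1 and 2

**Proposition 11.** *$\mathsf{Base}$, with scalar ghosts, proves*

$$\forall x\,\neg\mathrm{Exit}\;\to\;\big(P\to[x'=f\,\&\,Q]P\big).$$

*Proof.* Assume $P$ and the constant formula $\forall x\,\neg\mathrm{Exit}$. If $Q$ is false initially, DI proves the postcondition $-1\ge0$, and we are done. So assume $A$. By Choice, introduce parameters $a$ with $x=a$ initially, and distinguish cases on $J=J(a)$. Now $A(a)$ and $J(a)=J$ are constant assumptions.

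**Confining the state.** Add the ghost $y'=Gy$ with $y=1$ initially. Cut $y>0$ by Darboux. Then use (2) to cut the following formulas, in order.

| Formula | Justification |
|---|---|
| $y\ge1$ | DI, since $Gy\ge0$ |
| $y\pm(x_i-a_i)\ge0$ | DI, since $Gy\pm f_i\ge0$ |
| $-\rho_j\ge0$ for $j\notin J$ | Darboux, since $-\dot\rho_j\ge G\cdot(-\rho_j)$ |
| $y\rho_j\ge\rho_j(a)$ for $j\in J$ | DI, since $y(G\rho_j+\dot\rho_j)\ge0$ |

Let $D$ be the resulting domain. For a new variable $M$, define

$$K(x)\;\equiv\;\bigwedge_i|x_i-a_i|\le M\ \wedge\ \bigwedge_{j\notin J}\rho_j=0\ \wedge\ \bigwedge_{j\in J}M\rho_j\ge\rho_j(a).$$

For $M>1$, this set is compact, contains $a$, and has $J(z)=J$ at each of its points. Moreover, $D\wedge y<M$ implies $K\wedge Q$. It therefore implies $K_0$, as defined in Proposition 10.

**Naming the final state.** On the domain, $P$ follows from

$$\forall b\,\forall M\,\big(M>1\wedge K(b)\wedge B(b)\to(y<M\to x\ne b)\big),$$

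as one sees by taking $b=x$ and $M=y+1$. Neither $b$ nor $M$ occurs in the ODE or in $D$. By Naming, treat them as parameters. If the constant formula $M>1\wedge K(b)\wedge B(b)$ is false, V finishes the proof. Otherwise add it to the constant assumptions $\Theta$. It remains to prove

$$[x'=f,\ y'=Gy\,\&\,D]\,(y<M\to x\ne b).\tag{10}$$

**Separating.** Let $h$ range over the finite list of forms in Proposition 10, and let $c$ be the tuple of their new parameters. That proposition shows that the first-order formula

$$\Theta\to\exists c\,\bigvee_h\Big(h(a)=1\wedge h(b)=0\wedge\forall x\,(K_0\to\dot h\ge0)\Big)$$

is valid. Apply Choice. In each case Lemma 8, with the compact set $K_0$, proves (10). ∎

*Proof of Theorem 2.* Only $4\Rightarrow1$ remains. If $\mathrm{Exit}$ is unsatisfiable, then $\forall x\,\neg\mathrm{Exit}$ is an instance of Arith. Apply Proposition 11. ∎

*Proof of Theorem 1.* If $\mathrm{Exit}$ held at some point, that point would lie in the closed set $Q$ by Lemma 5. The same lemma would then give a run from $P$ to $\neg P$. So $\mathrm{Exit}$ is unsatisfiable, and Theorem 2 applies. ∎

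## 8. Arbitrary domains: proof of Theorem 3

If (Inv) is valid, then $Q\wedge\mathrm{Exit}$ is unsatisfiable by Lemma 5. Theorem 3 therefore follows from the next proposition.

**Proposition 12.** *$\mathsf{Base}+\mathrm{Cmp}$ proves $\forall x\,\neg(Q\wedge\mathrm{Exit})\to\big(P\to[x'=f\,\&\,Q]P\big)$.*

*Proof.* Follow the proof of Proposition 11 up to the goal (10). The assumption on $\mathrm{Exit}$ was not used up to that point, nor in showing that $K_0$ is compact. Distinguish cases on the types of $a$ and $b$ and on which types occur in $E$. This fixes the list $\Sigma_1,\dots,\Sigma_R$ of Proposition 10.

Since $a$ and $b$ satisfy $Q$, the initial entries $\{a\}$ and $\{b\}$ can be labelled as before. So can every stratum, except those on which $A^-\wedge B^+$ holds. Call these strata *walls*. Every point with the type of a wall satisfies $\mathrm{Exit}$, so by assumption it violates $Q$.

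Carry out Step 2 of Proposition 10 inside the derivation, one stage at a time. At a stage that is not a wall, select the constants by Choice. This is allowed because the properties required of them are first-order, and each $K_i$ is first-order definable from the parameters introduced so far.

At a wall $\Sigma_i$ of type $(k_j,s_j)_{j\in J}$, choose $\kappa>0$ such that $s_jp_j^{(k_j)}\ge\kappa$ on the compact set $Z_i$ for all $j\in J$. Put

$$v_0=\sum_{j\notin J}\rho_j+\sum_{j\in J}\sum_{l<k_j}\big(p_j^{(l)}\big)^2,\qquad v_j=\kappa-s_jp_j^{(k_j)}\quad(j\in J).$$

All these terms are $\le0$ on $Z_i$. Any point where they are all $\le0$ has the type of $\Sigma_i$, and so violates $Q$. Hence $\bigvee_{j\in J\cup\{0\}}v_j>0$ holds on the domain. By Cut and Cmp, we may add

$$C_i\equiv\bigvee_{j\in J\cup\{0\}}v_j\ge\varepsilon_i$$

to the domain, where $\varepsilon_i$ is a fresh parameter of which we assume only $\varepsilon_i>0$.

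For every such value, $C_i$ is closed and disjoint from $Z_i$. Put $K_i=K_{i-1}\cap C_i$ and $\mu_i=\mu_{i-1}$. Then $K_i$ is compact and disjoint from $\Sigma_1,\dots,\Sigma_i$, so the construction continues. The later constants are chosen after $\varepsilon_i$ and may depend on it.

Let $C$ be the intersection of all the $C_i$. In Step 3, put $h_{i-1}=h_i$ at each wall. At a wall we have $K_{i-1}\cap C=K_i\cap C$ and $T_{i-1}=T_i$. So the same induction proves (9) with $K_i\cap C$ in place of $K_i$. Step 4 is unchanged.

We obtain $h(a)=1$, $h(b)=0$, and $\dot h\ge0$ on the compact set $K_0\cap C$. The current domain, together with $y<M$, implies $K_0\wedge C$. Lemma 8 finishes the proof. ∎

## 9. Disproofs: proof of Theorem 4

For closed $Q$, the implication $\mathrm{Exit}\to Q$ is valid by Lemma 5. So the right-to-left direction of (SAI) is Proposition 11 for closed $Q$, and Proposition 12 in general.

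We derive the left-to-right direction, for any $Q$, in $\mathsf{Base}+\mathrm{Cont}+\mathrm{Dadj}$. For an ODE containing a clock, and fresh variables $\bar x$, the axiom Cont [1, §5.1] is

$$x=\bar x\wedge p>0\;\to\;\neg[x'=f\,\&\,p>0]\,x=\bar x .$$

We use Dadj only through the reflection axiom, which is derived from it in [1, Appendix A.4]:

$$\forall x\,(P\to[x'=f\,\&\,Q]P)\;\leftrightarrow\;\forall x\,(\neg P\to[x'=-f\,\&\,Q]\neg P).\tag{11}$$

**Claim.** $\mathsf{Base}+\mathrm{Cont}$ proves $A\wedge B^+\to\neg[x'=f\,\&\,Q]P$.

Assume $A\wedge B^+$ and $[x'=f\,\&\,Q]P$. Let $\alpha$ be $x'=f,\ t'=1$ with $t$ fresh. By DG we may assume $[\alpha\,\&\,Q]P$. Name the initial state $(a,t_0)$, and distinguish cases on the type $(J,(k_j,s_j))$ of $a$. Choose $\delta>0$ such that $s_jp_j^{(k_j)}>0$, for all $j\in J$, on the closed ball $U\equiv|x-a|^2\le\delta$. Put

$$I_1\equiv\bigwedge_{j\notin J}\rho_j=0\ \wedge\bigwedge_{j\in J,\ i\le k_j}s_jp_j^{(i)}>0,\qquad I\equiv(x,t)=(a,t_0)\ \vee\ I_1 .$$

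Consider a run of $\alpha\,\&\,U$ starting in $I$. The $\rho_j$ with $j\notin J$ stay zero. The functions $s_jp_j^{(i)}$ with $i\le k_j$ are initially nonnegative, and the one with $i=k_j$ is positive throughout. By downward induction on $i$, all are positive at all positive times. So $I$ is an invariant of $\alpha\,\&\,U$ for all parameter values satisfying our assumptions.

Since $U$ is closed, Lemma 5 shows that for these values the Exit formula of $(\alpha,I,U)$ is false everywhere. Arith and Proposition 11 now give $[\alpha\,\&\,U]I$.

Under our assumptions $I_1$ implies $B$, and $I$ implies $Q$. By DMP, $[\alpha\,\&\,Q]P$ therefore yields $[\alpha\,\&\,U]P$. Since $I_1$ contradicts $P$, we obtain

$$[\alpha\,\&\,U]\,(x,t)=(a,t_0).$$

By DMP the same holds with the smaller domain $\delta-|x-a|^2>0$. This contradicts Cont, applied with fresh copies of $(a,t_0)$. The claim follows.

Now assume $\forall x\,(P\to[x'=f\,\&\,Q]P)$. The claim gives $\forall x\,\neg(A\wedge B^+)$. By (11), the claim applied to $-f$ and $\neg P$ gives $\forall x\,\neg(B\wedge A^-)$. Together these are $\forall x\,\neg(Q\wedge\mathrm{Exit})$. ∎

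Some existence principle such as Cont is necessary for disproofs. If only runs of duration zero are admitted, then $\mathsf{Base}$, Cmp and Dadj remain sound, and every $P$ is invariant.

## 10. Scope

**Extended terms.** Apart from making $P$ and $Q$ quantifier-free, the proofs use only three facts about terms: they are smooth, they are closed under ring operations and partial derivatives, and they satisfy identities of the form (1). These facts hold for the extended term languages of [2], including Noetherian functions. So Theorems 1–4 hold there for quantifier-free $P$ and $Q$, provided Arith supplies all valid first-order formulas of the extended language. This is a stronger arithmetic assumption than the one in [2]. For polynomials, Arith is the same decidable theory used in [1].

**The solution axiom.** The calculus of [5] also has a solution axiom for constant ODEs, which is not part of the base calculus of [1]. Our derivations do not use it. The unprovability half of Theorem 2 concerns $\mathsf{Base}$ without it.

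**Proof size.** For polynomial terms, the derivations can be computed from $f,P,Q$. They may use exponentially many ghosts in $m$, and their arithmetic side conditions contain quantifier alternations. The results concern deductive power, and we do not claim that these proofs are shorter than those using real induction.
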